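# Elastic Relaxation and the Limits of Hyperuniformity in Two-Dimensional Amorphous Silica Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional (2D) amorphous silica has been reported to be hyperuniform, with a structure factor $S(k)\sim k$, and this has been attributed to the locality of Stone-Wales (SW) defects. Here we determine the long-wavelength density fluctuations of harmonically relaxed networks with random local bond switches, rigorously and at every defect concentration. Only two behaviors are possible. If all crystals that the switches can produce carry the same stress, the network is hyperuniform with exponent at least 2. Otherwise $S(k)$ tends to a nonzero plateau, for which we give an exact formula. Linear scaling never occurs, nor does a concentration-driven change of hyperuniformity class. We show that the linearized bond-stretching and bond-bending model of SW networks has a plateau for all force constants, so that SW defects do not preserve hyperuniformity once this network relaxes. We also give a criterion for hyperuniformity in terms of ring areas that requires no model of the interactions.

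---

A point configuration is hyperuniform when its structure factor $S(\mathbf k)$ tends to zero with the wavenumber [1]. If $S\sim k^\alpha$, the cases $\alpha>1$, $\alpha=1$ and $0<\alpha<1$ are called classes I, II and III. We probe this limit with a smooth, compactly supported window $f$. For atoms at positions $y$ with number density $\rho$, let

$$N(t)=\sum_y f\Big(\frac{y-t}{R}\Big)-\rho R^2\!\int\! f .$$

The average of $N(t)^2$ over all window centers $t$ is

$$V_f(R)=\rho R^2\int|\hat f(\mathbf k)|^2\,S(\mathbf k/R)\,\frac{d^2k}{(2\pi)^2}.\tag{1}$$

Hyperuniformity corresponds to $V_f=o(R^2)$, and $S\sim k$ corresponds to $V_f\sim R$.

Zheng *et al.* [2] inferred $S\sim k$ from micrographs of 2D silica. They proposed that SW defects preserve hyperuniformity because each one moves only two atoms. Simulations of relaxed SW networks then indicated hyperuniformity at all concentrations studied, with a transition from class I to class II when about 12% of the bonds are flipped [3]. A dilute continuum theory followed, which assumes that the displacement field of one defect is integrable and square integrable [4]. SW networks remain in use as models of hyperuniform amorphous matter [5].

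There is reason to doubt this picture. A defect with an elastic dipole produces displacements that decay only as $1/r$, which is the basis of the classical theory of diffuse scattering by dilute defects [6]. Such fields violate the assumption of Ref. [4]. They also fall outside the theorems on lattices with stationary displacements [7]. The dilute theory does not settle the matter, however, because at finite concentration the defects rewire the medium and could screen one another. Stochastic homogenization provides variance formulas for related problems [8], and sufficient conditions for a nonzero variance when the disorder is Gaussian [9].

In this letter, we solve the problem for harmonic relaxation, without expanding in the concentration or in the change of force constants. Our estimates adapt the methods of Refs. [8, 10]. The main new step is a necessary and sufficient condition for the fluctuations to vanish, which can be tested on small crystals. Complete proofs are in the Supplemental Material (SM).

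**Relaxed networks with random bond switches.** Each cell of a reference crystal carries finitely many independent marks $\omega_e\in\{0,1\}$, equal to 1 with probability $p$. A periodic rule of finite range turns the marks into a network. For example, put one mark on each honeycomb bond, and flip a marked bond unless another marked bond lies within a distance $D$. Any bounded number of overlapping flips is also allowed.

The atoms then relax, at fixed macroscopic shape, under a translation-invariant energy that is a quadratic polynomial in their positions. We call the relaxed crystal produced by a periodic pattern of marks a *polymorph*. We assume:

* **(H1) Locality.** The interactions have finite range and depend only on nearby marks.
* **(H2) Stability.** The force constants are uniformly positive on strains, in the sense of Eq. (S1).
* **(H3) Torque balance.** The mean stress tensor of every polymorph is symmetric.

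Two models satisfy these hypotheses. *Model I* is the energy used in Ref. [3],

$$E=k_b\sum_{\rm bonds}(r-1)^2+k_a\sum_{\rm angles}(\theta-2\pi/3)^2,\tag{2}$$

with $r$ and $\theta$ expanded to first order about the flipped, unrelaxed positions. The starting honeycomb has unit bonds, and bonded atoms must not coincide after the flips. *Model II* is a network under tension, with $E=\frac12\sum_{\rm bonds}r^2$. It is exactly quadratic, so no expansion is needed.

Before relaxation, each of the $O(R^2)$ relevant marks changes $N$ by $O(1/R)$. The Efron-Stein inequality then gives $V_f=O(1)$. The argument of Ref. [2] is therefore correct for unrelaxed networks, and everything below is an effect of relaxation.

**Exact long-wavelength limit of the structure factor.** In a large periodic sample, change $\omega_e$ from 0 to 1 and relax again. Let $Q_e(\omega)$ be the change of the mean stress times the sample area, in the limit of infinite size. This is the elastic dipole of the mark in its actual disordered environment.

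Let $\mathbb C$ be the elastic tensor of the disordered network. For a unit vector $n$, define the acoustic matrix by $K(n)a=[\mathbb C(a\otimes n)]n$. For a random variable $q$, set

$$[q]^2=\int_0^1\langle q(\omega)\,q(\omega^t)\rangle\,dt ,\tag{3}$$

where $\omega^t$ keeps each mark with probability $t$ and resamples it otherwise. This defines a norm, and $\langle q\rangle^2\le[q]^2\le\langle q^2\rangle$.

**Theorem 1.** *Assume (H1) and (H2), and let $0<p<1$. For every $\delta>0$,*

$$V_f(R)=\rho R^2\int|\hat f(\mathbf k)|^2S_0(\mathbf k/k)\frac{d^2k}{(2\pi)^2}+O(R^{3/2+\delta}),$$

$$S_0(n)=\frac{\rho\,p(1-p)}{|{\rm cell}|}\sum_{e\in{\rm cell}}\big[\,n\cdot K(n)^{-1}Q_e\,n\,\big]^2 .\tag{4}$$

By Eq. (1), $S_0(n)$ is the small-$k$ limit of $S$ in the direction $n$. It is a sum of squares. Defects of different orientations therefore cannot cancel, even if their mean stresses do.

**Hyperuniformity is decided by the stresses of crystals.** Equation (4) involves an infinite disordered system, but whether it vanishes can be read off from periodic ones.

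**Theorem 2.** *Assume (H1)–(H3).*

*(a) If all polymorphs have the same mean stress, then $V_f(R)=O(R^\delta)$ for every $\delta>0$ and every $0<p<1$.*

*(b) If two polymorphs have different mean stresses, then $S_0\not\equiv0$ for every $0<p<1$, and the network is not hyperuniform.*

Thus $S\sim k^\alpha$ with $0<\alpha<2$ is impossible, which excludes classes II and III. The alternative does not depend on $p$, so there is no transition between classes.

The idea behind (b) is as follows. If $S_0$ vanishes, every switch has zero dipole in almost every environment. A large disk of any polymorph can then be built, one switch at a time, with zero total dipole. Eshelby's inclusion identity [11] shows that this requires the polymorph to carry the same stress as its surroundings.

**Relaxed Stone-Wales networks are not hyperuniform.** Flipping one bond in each $2\times2$ supercell of the honeycomb gives pentaheptite [12], a crystal of five- and seven-membered rings. The example rule above can produce it whenever $D<2\sqrt3$, with distances measured between bond midpoints.

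**Theorem 3.** *Case (b) holds in each of the following situations.*

*(i) Model I, for all $k_b,k_a>0$ and every rule whose polymorphs include the honeycomb and pentaheptite.*

*(ii) Model II, for every rule with one mark per bond that leaves unmarked regions unchanged and flips an isolated marked bond. Moreover,*

$$\lim_{p\to0}\frac{S_0(n)}{p}=\frac94-\kappa+\kappa^2\approx4.53,\qquad\kappa=\frac{9\pi}{\pi+6\sqrt3}.\tag{5}$$

Part (i) extends to silica with an explicit oxygen atom on each bond. For given stretching and O-Si-O bending constants, it holds for all but finitely many values of the Si-O-Si bending constant.

**Ring areas control the density fluctuations.** Why, then, do micrographs look hyperuniform? The next statement needs no energy and no reference crystal.

**Proposition 4.** *Consider a stationary ergodic three-coordinated network. Suppose its rings are simple polygons that tile the plane, with bounded diameters, bounded side numbers $n_i$, and areas $a_i$ bounded away from zero. Let $c_i$ be their centroids. For any constant $b$, define the excess area $\epsilon_i=a_i-2/\rho-b(n_i-6)$. Then, in mean square,*

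$$N(t)=-\rho\sum_i\epsilon_i\,f\Big(\frac{c_i-t}{R}\Big)+o(R).\tag{6}$$

A network is therefore hyperuniform exactly when its excess areas are. Area-weighted cell centers are already known to have suppressed fluctuations [13]. Equation (6) concerns the unweighted atoms. It shows that three-coordination removes the part of the area variation that is linear in ring size, which is the part described by Lewis's law [14].

The remainder is not removed, but it can be small. For illustration, uncorrelated excess areas with an rms value of $\eta$ times the mean ring area give $S_0=2\eta^2$. This is about $0.002$ for $\eta=3\%$.

In summary, a harmonically relaxed network with random local switches is hyperuniform only when all of its polymorphs carry the same stress. Both SW models fail this test, and linear scaling is excluded in either case.

Theorems 1–3 do not cover the full geometric nonlinearity of Eq. (2), out-of-plane buckling, or defects with long-range correlations. They do not decide whether real silica films are hyperuniform, and we have not addressed the electronic results of Ref. [2]. They do show that an asymptotic law $S\sim k$ would need an ingredient beyond random local switches and harmonic relaxation. Equation (6) identifies the quantity to measure in the micrographs.

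---

# Supplemental Material

## I. Setting and Response to a Localized Force

Choose a rectangular cell with $m$ atoms. In Secs. I–IV the cell has unit area. Write the positions as $y_i(z)=z+u_i(z)$, where $z$ runs over the lattice of cells. Define

$$\nabla u=(\partial u_1;\ u_2-u_1,\dots,u_m-u_1),$$

where $\partial u_1$ is the $2\times2$ matrix of forward difference quotients. Let $\Pi$ extract this matrix part. Matrices are regarded as fields whose other components vanish.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ product and norm, and $\|\cdot\|_r$ for the $L^r$ norm over the marks. Constants $c$ may change from line to line.

By (H1), the energy is $\frac12(\nabla u,A\nabla u)+(s,\nabla u)$ up to a constant. Here $A$ is symmetric and of finite range, and both $A$ and $s$ depend locally on $\omega$. Hypothesis (H2) states that, for some $\lambda>0$,

$$(\nabla v,A\nabla v)\ge\lambda\|\nabla v\|^2\tag{S1}$$

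for all $\omega$ and all finitely supported $v$. By density, it holds for all $\ell^2$ gradients. By using slowly varying cutoffs, it also holds per cell for periodic or stationary $v$.

The relaxed state is the stationary, square-integrable gradient $g=\nabla u$ with $\langle\Pi g\rangle=0$ whose stress $\sigma=Ag+s$ is divergence free, $\nabla^*\sigma=0$. A divergence-free field has only a matrix part.

For a matrix $F$, let $\Phi_F$ be the stationary gradient with $\langle\Pi\Phi_F\rangle=F$ and $\nabla^*A\Phi_F=0$. Set

$$\bar\sigma=\langle\sigma\rangle,\qquad \mathbb CF=\langle A\Phi_F\rangle .$$

Stationary gradients with $\langle\Pi g\rangle=0$ form the $L^2$ closure of the gradients of stationary fields [15]. The Lax-Milgram lemma therefore gives existence and uniqueness, and $\mathbb C$ is symmetric. The field $\Phi_F-F$ solves the same problem as $g$ with $s$ replaced by $AF$, so estimates for $g$ also apply to it.

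For $h\in\ell^2$, let $\Gamma h$ be the $\ell^2$ gradient satisfying $\nabla^*(A\Gamma h-h)=0$. The operator $\Gamma$ is self-adjoint, with norm at most $1/\lambda$.

**Lemma 1.** *There is $\beta>0$ with the following property, uniformly in $\omega$ and also on every torus. If $h$ is supported in $|z|\le R$, with $R\ge1$, then*

$$\sum_{|z|>tR}|\Gamma h|^2\le c\,t^{-2\beta}\|h\|^2\qquad(t\ge1).$$

*Proof.* We use the standard hole-filling argument. Write $\Gamma h=\nabla v$ and $T(\ell)=\sum_{|z|>\ell}|\nabla v|^2$. Take $\ell\ge R$, large compared with the interaction range.

Let $\tilde v=\eta\,(v-\bar v)$. Here $\eta$ rises from 0 to 1 between radii $2\ell$ and $3\ell$, and $\bar v$ is the mean of $v_1$ on $\ell<|z|\le4\ell$. Since $(\nabla\tilde v,A\nabla v)=(\nabla\tilde v,h)=0$,

$$\lambda T(4\ell)\le(\nabla\tilde v,A(\nabla\tilde v-\nabla v))\le c\,[T(\ell)-T(4\ell)].$$

The last step holds because only the annulus contributes, and Poincaré's inequality applies there. Hence $T(4\ell)\le\frac{c}{c+\lambda}T(\ell)$, and we iterate. On a torus, stop when $\ell$ is comparable to its size. ∎

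For a stationary weight $\gamma\ge0$, put $Z_R=\sup_z\gamma(z)(1+|z|/R)^{-\beta/2}$. Summing Lemma 1 over dyadic annuli, and bounding the supremum by an $\ell^r$ sum, gives

$$\|\gamma\,\Gamma h\|\le cZ_R\|h\|,\qquad\|Z_R\|_r\le cR^{2/r}\|\gamma\|_r\quad(r>4/\beta).\tag{S2}$$

The first inequality holds for each $\omega$, so $h$ may be random.

## II. Moment Bounds and the Infinite-System Limit

Let $D_e\zeta=\zeta|_{\omega_e=1}-\zeta|_{\omega_e=0}$ and $|D\zeta|^2=\sum_e(D_e\zeta)^2$. We use the Efron-Stein inequality ${\rm Var}\,\zeta\le\langle|D\zeta|^2\rangle$. We also use the logarithmic Sobolev inequality for independent, identically distributed variables (Lemma 1 of Ref. [10]):

$$\big\langle\zeta^2\ln(\zeta^2/\langle\zeta^2\rangle)\big\rangle\le4\langle|D\zeta|^2\rangle .$$

As in Ref. [10], it implies that for $r>2$ and $\varepsilon>0$,

$$\|\zeta\|_r\le c_{r,\varepsilon}\|\zeta\|_2+\varepsilon\|\,|D\zeta|\,\|_r .\tag{S3}$$

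To see this, normalize $\|\zeta\|_r=1$ and suppose $\|\,|D\zeta|\,\|_r<1/\varepsilon$. We have $|D_e|\zeta|^{r/2}|\le c(|\zeta|+|D\zeta|)^{r/2-1}|D_e\zeta|$. The logarithmic Sobolev and Hölder inequalities then give $\langle|\zeta|^r\ln|\zeta|^r\rangle\le c$. Jensen's inequality with weight $|\zeta|^r$ yields $\langle\zeta^2\rangle\ge e^{-c}$, which proves (S3).

*Changing marks.* Work first on a torus of $L\times L$ cells. Let $\omega'$ differ from $\omega$ in finitely many marks, and put $\tau=(A'-A)g'+s'-s$. This field is supported near the changed marks, and

$$\sigma'-\sigma=A(g'-g)+\tau,\qquad g'-g=-\Gamma\tau .\tag{S4}$$

Exchanging $\omega$ and $\omega'$ shows that $\|g'-g\|^2$, and hence $\|\tau\|^2$, is at most $c\sum(1+|g|^2)$. The sum runs over cells near the changed marks.

Let $\gamma(z)$ be one plus the maximum of $|g|$ within a fixed, sufficiently large distance of $z$. For deterministic $h$, self-adjointness of $\Gamma$ gives

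$$|D(h,g)|\le c\|\gamma\,\Gamma h\|.\tag{S5}$$

*Moments.* The energy estimate gives $\|g(0)\|_2\le c$. Take $h$ supported at the origin. Then (S2), (S3) and (S5) give, for large $r$,

$$\|g(0)\|_r\le c_{r,\varepsilon}+c_r\varepsilon(1+\|g(0)\|_r).$$

All norms are finite on a torus, so the last term can be absorbed. All moments of $g$ and $\Phi_F$ are thus bounded uniformly in $L$ and $p$. From now on $\gamma$ also dominates $\Phi_F$ for $|F|\le1$.

*The limit $L\to\infty$.* Lemma 1 also gives $\sum_{|e|>\ell}\langle|D_eg(0)|^2\rangle\le c\ell^{-\beta}$. By Efron-Stein, $g(0)$ lies within $c\ell^{-\beta/2}$ in $L^2$ of a function of the marks in $|e|\le\ell$, uniformly in $L$.

The torus solutions are therefore precompact in $L^2$ at each site. Every limit point is stationary and solves the infinite problem. By uniqueness and the moment bounds, they converge in every $L^r$. Fatou's lemma shows that $g'-g\in\ell^2$ in the limit, so (S4) and (S5) remain valid.

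*The dipole.* On the torus, gradients of periodic fields are orthogonal to divergence-free fields. Hence

$$F\cdot\sum_z(\sigma'-\sigma)=(\Phi_F,\sigma'-\sigma)=(\Phi_F,\tau).$$

The right side is a finite sum, so it converges as $L\to\infty$. Thus the dipole exists, and

$$F\cdot Q(\omega\to\omega')=(\Phi_F,\tau).\tag{S6}$$

Being a limit of stress differences, $Q$ is additive under successive changes. It is symmetric under (H3).

*Growth of displacements.* Write $\zeta\lesssim B$ if $\|\zeta\|_r\le c_{r,\delta}R^\delta B$ for all $r<\infty$ and $\delta>0$. Let $h$ be deterministic and supported in $|z|\le cR$. Efron-Stein, (S2), (S3) and (S5) give

$$(h,g)-\langle(h,g)\rangle\lesssim\|h\|.\tag{S7}$$

The same bound holds for $\Phi_F$. It also holds for $A\Phi_F$: replace $h$ by $Ah$ in (S5), and add $c\|\gamma h\|$ for the change of $A$.

Write $\Phi_F-F=\nabla\phi_F$. In two dimensions a divergence-free field is a rotated lattice gradient, so we may also write $A\Phi_F-\mathbb CF=\nabla^\perp\chi_F$. Normalize $u_1$, $(\phi_F)_1$ and $\chi_F$ to vanish at the origin.

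Their values at $z$ are obtained by pairing their gradients with a unit flow from 0 to $z$. Spreading this flow over a rhombus with diagonal $[0,z]$ makes its squared norm $O(\ln(2+|z|))$. Therefore (S7) gives

$$\|u(z)\|_r+\|\phi_F(z)\|_r+\|\chi_F(z)\|_r\le c_{r,\delta}(1+|z|)^\delta .\tag{S8}$$

## III. Spectral Analysis: Proof of Theorem 1

*Step 1: slowly varying strains.* Call a field $\xi$ *small* if $\xi(z)\lesssim R^{-1}(1+|z|/R)^{-2}$ uniformly in $z$. Its restriction to $|z|\sim2^jR$ has norm $\lesssim2^{-j}$. Applying (S2) to each such piece gives

$$\|\gamma\xi\|+\|\gamma\,\Gamma\xi\|\lesssim1.\tag{S9}$$

Let $G$ be the gradient of a smooth vector field $v$ on $\mathbb R^2$. Assume $|G|\le c(1+|x|)^{-2}$ and $|\nabla G|\le c(1+|x|)^{-3}$. Put $w(z)=\Phi_{G(z/R)}(z)$. The product rule and (S8) give

$$w=\nabla\big[Rv(z/R)+\phi_{G(z/R)}(z)\big]+\xi_1,\tag{S10}$$

with $\xi_1$ small.

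For compactly supported $v$, insert the gradient in (S10) into (S1). Average, divide by $R^2$, and let $R\to\infty$. This gives $\int G\cdot\mathbb CG\ge\lambda\int|G|^2$, so $K(n)\ge\lambda$. The continuum counterpart of $\Gamma$ is therefore well defined. It is the Fourier multiplier

$$\bar\Gamma(n)H=(K(n)^{-1}Hn)\otimes n .$$

*Step 2: response to the window.* Set $h(z)=f(z/R)I$ and $X=(h,g)$, so that $\langle X\rangle=0$. Take $G=\bar\Gamma(fI)$. It has the decay required in Step 1, because the multiplier is smooth on the circle and homogeneous of degree zero.

The field $\mathbb CG-fI$ is divergence free, so it has a stream function $\psi$. Since $A$ has finite range, (S8) gives

$$Aw-h=\nabla^\perp\big[R\psi(z/R)+\chi_{G(z/R)}(z)\big]+\xi_2,$$

with $\xi_2$ small. Together with (S10), this says that $w-\xi_1=\Gamma(h+\xi_2-A\xi_1)$. By (S9),

$$\|\gamma(\Gamma h-w)\|\lesssim1 .$$

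Changing a mark $e$ in the cell $z_e$ changes $X$ by $-(\Gamma h,\tau)$. Replace $\Gamma h$ by $w$, and freeze $G$ at $z_e/R$ on the support of $\tau$. Equation (S6) then gives

$$D_eX=-G(z_e/R)\cdot Q_e+\Delta_e,\qquad\Big(\sum_e\Delta_e^2\Big)^{1/2}\lesssim1 .\tag{S11}$$

*Step 3: the variance of $X$.* Expand $q=\sum_Bq_BW_B$ over finite sets $B$ of marks, in the orthonormal basis

$$W_B=\prod_{e\in B}\frac{\omega_e-p}{\sqrt{p(1-p)}} .$$

Equation (3) becomes $[q]^2=\sum_Bq_B^2/(|B|+1)$. This proves the properties stated after Eq. (3), and also the identity

$${\rm Var}\,X=p(1-p)\sum_e[D_eX]^2 .$$

Insert (S11) and use the triangle inequality. Replace the sum over cells by an integral, at a cost $O(R)$. Since $\hat G\cdot Q=\hat f\;n\cdot K^{-1}Qn$, Plancherel's theorem gives

$$\rho^2\langle X^2\rangle=\rho R^2\int|\hat f|^2S_0\,\frac{d^2k}{(2\pi)^2}+O(R^{1+\delta}).\tag{S12}$$

*Step 4: from strain to atom counts.* Let $Y(x)$ be the piecewise affine interpolation of $z\mapsto y_1(z)$. Take $t=Y(x)$, with $x$ in the cell at the origin.

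By (S8), an atom with $|z|>cR$ enters the window with a probability smaller than any power of $1/|z|$. Such atoms are negligible. For the others, expand $f$ about $z/R$:

* The zeroth-order sum is $\rho R^2\int f+O(1)$, by Poisson summation.
* The second-order remainder is at most $cR^{-2}\sum|u_i-t|^2\lesssim1$.
* At first order, $t$ contributes $\lesssim1$ by Poisson summation, and $u_i-u_1$ contributes $\lesssim1$ by (S7).
* The remaining term is $\rho R^{-1}\sum_z(\nabla f)(z/R)\cdot u_1(z)$. Summation by parts turns it into $-\rho X$, with an error at most $cR^{-2}\sum|u_1|\lesssim1$.

Thus

$$N(Y(x))+\rho X\lesssim1.\tag{S13}$$

The same argument applies if only one species, such as silicon, is counted.

*Step 5: averaging over window centers.* By (S8) and the Borel-Cantelli lemma, $Y(x)=x+o(|x|)$ almost surely. Hence $Y$ has degree one. The substitution $t=Y(x)$ is then valid with the signed Jacobian $J$, even where $Y$ is not injective. The ergodic theorem gives

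$$V_f(R)=\int_{\rm cell}\langle J(x)N(Y(x))^2\rangle\,dx.\tag{S14}$$

Let $J_z$ be the integral of $J$ over the cell $z$, and let $X_z$ be the translate of $X$ by $z$. Equation (S7) gives $X\lesssim R$, and $X_z-X\lesssim|z|$ for $|z|\le R$. By (S13) and (S14), $V_f=\rho^2\langle J_0X^2\rangle+O(R^{1+\delta})$.

The integral of $J-1$ over an $\ell\times\ell$ block is a boundary integral, with integrand bounded by $c|u_1|(1+|\partial u_1|)$. Its block average is therefore $\lesssim1/\ell$.

By stationarity, $\langle(J_0-1)X^2\rangle=\langle(J_z-1)X_z^2\rangle$. Averaging over the block bounds this by $cR^\delta(R^2/\ell+R\ell)$. Choosing $\ell\approx\sqrt R$ and using (S12) proves Theorem 1. ∎

## IV. Stresses of Polymorphs: Proof of Theorem 2

*Case (a).* Every configuration on a torus is a polymorph. All stress differences therefore vanish, and so does their limit $Q_e$. Equations (S11) and (S3), with Efron-Stein, give $X\lesssim1$. Equations (S13) and (S14) then give $V_f=O(R^\delta)$.

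*Case (b).* Suppose that $S_0\equiv0$ for some $0<p<1$. We show that every polymorph has mean stress $\bar\sigma$.

Since $[\,\cdot\,]$ is a norm, almost surely $n\cdot K(n)^{-1}Q_en=0$ for a countable dense set of directions. By continuity this holds for all $n$. Choose $n$ to be an eigenvector of the symmetric matrix $Q_e$. Since $K^{-1}$ is positive definite, the eigenvalue vanishes. Thus $Q_e=0$ almost surely.

Finite changes of marks preserve null sets. By additivity, almost surely $Q(\omega\to\omega')=0$ for every finite change.

Fix such an $\omega$, typical also for the ergodic theorem. Fix a polymorph, whose quantities carry the label $\sharp$. Let $\omega^\ell$ agree with $\omega^\sharp$ in the disk of radius $\ell$ and with $\omega$ outside. By Sec. II, $\|g^\ell-g\|^2+\|\tau\|^2=O(\ell^2)$.

Rescale by $x=z/\ell$. Along a subsequence, $\Pi g^\ell$ and $\sigma^\ell$ converge weakly in $L^2_{\rm loc}$ to fields $G$ and $\Sigma$. Here $G$ is a square-integrable gradient, and $\Sigma-\bar\sigma$ is square integrable and divergence free.

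We use the div-curl lemma [15]. If a gradient and a divergence-free field converge weakly in $L^2_{\rm loc}$, their product converges in distributions to the product of the limits. On the lattice, this follows by summing by parts against a test function and applying Rellich's theorem to the rescaled potential. It gives

$$\Phi_F\cdot(\sigma^\ell-\sigma)\to F\cdot(\Sigma-\bar\sigma),\qquad A\Phi_F\cdot(g^\ell-g)\to\mathbb CF\cdot G .$$

Because $A$ is symmetric and of finite range, moving it between the two factors does not change the second limit. Subtracting and using (S4), we find

$$\Phi_F\cdot\tau\to F\cdot T,\qquad T=\Sigma-\bar\sigma-\mathbb CG .$$

Thus $T$ is supported in the unit disk $U$. By (S6),

$$\int_UT=\lim\ell^{-2}Q(\omega\to\omega^\ell)=0 .$$

In the interior of the disk, $\sigma^\ell-\sigma^\sharp=A^\sharp(g^\ell-g^\sharp)$. The same argument with $\Phi^\sharp_F$ gives $\Sigma=\bar\sigma^\sharp+\mathbb C^\sharp G$ on $U$. Consequently,

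$$0=\int_UT=\pi(\bar\sigma^\sharp-\bar\sigma)+(\mathbb C^\sharp-\mathbb C)\int_UG.\tag{S15}$$

Since $\mathbb CG+T$ is divergence free, $G=-\bar\Gamma T$. Eshelby's identity [11] states that $\bar\Gamma(F1_U)=\bar\Gamma_{\rm av}F$ on $U$, where $\bar\Gamma_{\rm av}$ is the angular average of the multiplier. It follows in polar Fourier coordinates from the Bessel integral $\int_0^\infty J_1(k)\cos(kt)\,dk=1$ for $|t|<1$.

By self-adjointness, $\int_UG=-\bar\Gamma_{\rm av}\int_UT=0$. Equation (S15) now gives $\bar\sigma^\sharp=\bar\sigma$. ∎

## V. Stone-Wales Networks: Proof of Theorem 3

*The hypotheses.* (H1) is immediate. (H3) follows from invariance under rotations, which are infinitesimal rotations in Model I. After boundedly many flips, nearby atoms remain joined by paths of bounded length. This gives (H2) for Model II.

For Model I, take a bounded connected piece of the network containing all atoms and bonds of the $3\times3$ block of cells around $z$. A displacement that changes no linearized length or angle there is an infinitesimal rigid motion. Only finitely many local patterns occur. So on this piece,

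$$v=t_z+\Omega_z(x-z)+O(\varepsilon_z),\qquad\sum_z\varepsilon_z^2\le c(\nabla v,A\nabla v).$$

Here $x$ is the unrelaxed position and $\Omega_z$ is antisymmetric. We take $t_z=\Omega_z=0$ where $v$ vanishes on the piece.

Comparing overlapping pieces gives $t_{z'}-t_z=\Omega_z(z'-z)+O(\varepsilon_z+\varepsilon_{z'})$ for adjacent cells. Apply Korn's inequality, $\int|\nabla t|^2\le2\int|{\rm sym}\nabla t|^2$, to the piecewise affine interpolation of $t_z$. It gives $\sum|\Omega_z|^2\le c\sum\varepsilon_z^2$, and (S1) follows.

*Part (i).* The honeycomb is stress free, so it suffices to show that pentaheptite is not.

Flip the bond with endpoints $(\pm\frac12,0)$ and all its translates under the lattice generated by $(3,\pm\sqrt3)$. The result has mirror lines $x=0$, $y=0$ and $y=\sqrt3$, and an inversion center at $(\frac32,\frac{\sqrt3}2)$. The relaxed state is unique up to translation, so it has the same symmetry. There are five types of bond:

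| $j$ | from | to | number per primitive cell |
|---|---|---|---|
| 0 | $(0,-\frac12)$ | $(0,\frac12)$ | 1 |
| 1 | $(0,\frac12)$ | $(1,\frac{\sqrt3}2)$ | 4 |
| 2 | $(1,\frac{\sqrt3}2)$ | $(2,\frac{\sqrt3}2)$ | 2 |
| 3 | $(1,\frac{\sqrt3}2)$ | $(\frac12,\sqrt3)$ | 4 |
| 4 | $(-\frac12,\sqrt3)$ | $(\frac12,\sqrt3)$ | 1 |

Let $r_j=1+d_j$ be their lengths, and let $\vartheta_1,\vartheta_2,\vartheta_3$ be the three free directions. Allow the cell dimensions to vary. The only constraints are then the closure conditions

$$r_1\cos\vartheta_1+r_3\cos\vartheta_3=\tfrac12r_4,\qquad\tfrac12r_0+r_1\sin\vartheta_1+r_2\sin\vartheta_2=r_3\sin\vartheta_3 .$$

The horizontal component of the lattice vectors is $\Lambda=2r_1\cos\vartheta_1+r_2\cos\vartheta_2$. If the stress vanished in the honeycomb cell, convexity would force the free minimizer to have $\Lambda=3$.

With $a=\vartheta_1-\frac\pi6$ and $a'=\vartheta_3-\frac{2\pi}3$, the angle sum in Eq. (2) is

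$$12a^2+12a'^2+4\big[(a'-\vartheta_2)^2+(a-a'-\tfrac\pi6)^2+(\vartheta_2-a+\tfrac\pi6)^2\big].$$

Substitute

$$\vartheta_1=\tfrac{5\pi}{24}+\tfrac{b_1+b_2}2,\qquad\vartheta_2=-\tfrac\pi{12}+\tfrac{b_1}2+b_3,\qquad\vartheta_3=\tfrac{5\pi}8+\tfrac{b_1-b_2}2 .$$

Up to a constant, the energy becomes the diagonal form

$$\mathbf v\cdot H\mathbf v=k_b(d_0^2+4d_1^2+2d_2^2+4d_3^2+d_4^2)+k_a(6b_1^2+12b_2^2+8b_3^2).$$

Model I linearizes the closure conditions and $\Lambda$ about the tabulated geometry, in which $r_1=1.06488$ and $\vartheta_1=0.35088$. With rounded coefficients, this gives

$$\begin{aligned}
&0.939d_1-0.5d_3-0.5d_4-0.616b_1+0.25b_2=0.0587,\\
&0.5d_0+0.344d_1-0.866d_3+1.25b_1+0.25b_2+b_3=0.0459,\\
&\Lambda-3=-0.344+1.878d_1+d_2-0.366(b_1+b_2).
\end{aligned}$$

Write these as $B\mathbf v=\mathbf c$ and $\Lambda-3=-0.344+\mathbf w\cdot\mathbf v$. The constrained minimum of the energy is $\mathbf c\cdot M^{-1}\mathbf c$, where

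$$M=BH^{-1}B^T=\frac1{k_b}\begin{pmatrix}0.533&0.189\\0.189&0.467\end{pmatrix}+\frac1{k_a}\begin{pmatrix}0.0685&-0.1231\\-0.1231&0.3906\end{pmatrix}.$$

The smallest eigenvalues of the two matrices are $0.308$ and $0.027$. Allowing for rounding, $M\ge\mu I$ with $\mu=0.30/k_b+0.025/k_a$. Also,

$$\mathbf w\cdot H^{-1}\mathbf w\le1.39/k_b+0.034/k_a\le4.7\mu .$$

At the minimizer, the Cauchy-Schwarz inequality gives $(\mathbf w\cdot\mathbf v)^2\le4.7|\mathbf c|^2<0.17^2$. Hence $\Lambda-3<-0.17$ for all $k_b,k_a>0$. This proves (i).

With oxygen atoms at the bond midpoints, the hypotheses are verified in the same way. The value of $\Lambda-3$ at the minimizer is a rational function of the Si-O-Si bending constant. As that constant tends to infinity, it tends to its nonzero value in Model I. It therefore has only finitely many zeros.

*Part (ii).* The Cartesian components decouple, so consider one of them. Let $h_1,\dots,h_4$ be its values at the four neighbors of the bond, in the order $(1,\frac{\sqrt3}2)$, $(1,-\frac{\sqrt3}2)$, $(-1,-\frac{\sqrt3}2)$, $(-1,\frac{\sqrt3}2)$. Define

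$$m_1=\tfrac12(h_1+h_2-h_3-h_4),\quad m_2=\tfrac12(h_1-h_2-h_3+h_4),\quad m_3=\tfrac12(h_1-h_2+h_3-h_4).$$

Minimize over the two central atoms. The five squared differences then sum to $\frac12m_1^2+m_2^2+m_3^2$ before the flip, and to $m_1^2+\frac12m_2^2+m_3^2$ after it. The flip is thus the rank-two perturbation $\frac12(m_1^2-m_2^2)$.

On a rectangular torus, mirror symmetry decouples $m_1$ from $m_2$. In the perfect honeycomb, an imposed slope $(\xi_1,\xi_2)$ gives $m_1=2\xi_1$ and $m_2=\sqrt3\xi_2$. Let $G_j$ be the response of $m_j$ to a unit force conjugate to it. A perturbation $\nu m_j^2$ changes the minimum by $\nu m_j^2/(1+\nu G_j)$, evaluated at the unperturbed $m_j$. The dipole of one flip is therefore

$$Q={\rm diag}\Big(\frac4{2+G_1},\,-\frac3{2-G_2}\Big).$$

Its first entry is positive. A large torus with one flip thus has a different stress from the honeycomb, and case (b) holds.

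For the infinite honeycomb of unit resistors, the resistances at distances $\sqrt3$, $2$ and $\sqrt7$ are $1$, $2\sqrt3/\pi$ and $\frac73-2\sqrt3/\pi$ [16]. A mode $\sum_ic_ih_i$ with $\sum_i c_i=0$ has response $-\sum_{i<j}c_ic_jR_{ij}$. Hence

$$G_1=\tfrac23,\qquad G_2=\tfrac53-\tfrac{2\sqrt3}\pi,\qquad Q={\rm diag}(\tfrac32,-\kappa).$$

It remains to take $p\to0$. Compare with the perfect crystal in (S4) on the torus. The source is bounded and is nonzero with probability $O(p)$. So $g$ and $\Phi_F$ converge in $L^2$ to their crystalline values.

The entries of $\Gamma$ are continuous in $\omega$ for the product topology, because $\Gamma'-\Gamma=-\Gamma'(A'-A)\Gamma$. With (S4), (S6) and the uniform moment bounds, this shows that $Q_e$ converges in $L^2$ to the single-defect dipole. Also, $K$ converges to its crystalline value $I/\sqrt3$.

The densities of atoms and bonds are $4/(3\sqrt3)$ and $2/\sqrt3$. If $Q$ has eigenvalues $q_1$ and $q_2$, the average of $(n\cdot Qn)^2$ over the three bond orientations is $(3q_1^2+3q_2^2+2q_1q_2)/8$. Equation (4) then gives $S_0/p\to q_1^2+q_2^2+\frac23q_1q_2$, which is Eq. (5). ∎

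## VI. Ring Areas: Proof of Proposition 4

Take $t=0$ and put $f_i=f(c_i/R)$. Suppose each ring gathers a bounded mass from a bounded distance to its centroid, by a translation-covariant rule. By Taylor's theorem, the window sum changes by

$$R^{-1}\sum_i(\nabla f)(c_i/R)\cdot\mathbf d_i+O(1),$$

where the vectors $\mathbf d_i$ are bounded and stationary. By the mean ergodic theorem, $R^{-2}\sum_i(\nabla f)(c_i/R)\cdot\mathbf d_i$ converges in $L^2$ to a constant vector dotted with $\int\nabla f=0$. The change is therefore $o(R)$.

Apply this to three rules. First, each atom gives one third of its mass to each adjacent ring. Second, it gives each adjacent ring the fraction $\theta/2\pi$, where $\theta$ is the interior angle. Third, each ring gathers its own area. Up to $o(R)$, these yield

$$\sum_yf(y/R)=\sum_i\frac{n_i}3f_i=\sum_i\frac{n_i-2}2f_i,\qquad R^2\!\int\! f=\sum_ia_if_i .$$

The first two relations give $\sum_i(n_i-6)f_i=o(R)$ and $\sum_yf(y/R)=2\sum_if_i+o(R)$. Subtracting $\rho$ times the third gives Eq. (6). ∎

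## References

[1] S. Torquato and F. H. Stillinger, Phys. Rev. E **68**, 041113 (2003); S. Torquato, Phys. Rep. **745**, 1 (2018).

[2] Y. Zheng *et al.*, arXiv:1911.03066; Sci. Adv. **6**, eaba0826 (2020).

[3] D. Chen *et al.*, Proc. Natl. Acad. Sci. U.S.A. **118**, e2016862118 (2021); arXiv:2006.03765.

[4] D. Chen, Y. Zheng, and Y. Jiao, *Topological defects, inherent structures, and hyperuniformity*, arXiv:2107.08474.

[5] A. Syrota, A. Mesaros, and P. Simon, *Topological phase transition driven by structural defects*, arXiv:2609.26586.

[6] K. Huang, Proc. R. Soc. A **190**, 102 (1947); P. H. Dederichs, J. Phys. F **3**, 471 (1973).

[7] D. Dereudre, D. Flimmel, M. Huesmann, and T. Leblé, arXiv:2405.19881; M. A. Klatt, G. Last, L. Lotz, and D. Yogeshwaran, arXiv:2506.05907.

[8] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011); J.-C. Mourrat and F. Otto, Ann. Probab. **44**, 3207 (2016); M. Duerinckx, A. Gloria, and F. Otto, arXiv:1602.01717.

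[9] M. Duerinckx, J. Fischer, and A. Gloria, arXiv:1910.04088.

[10] D. Marahrens and F. Otto, *Annealed estimates on the Green function*, arXiv:1304.4408.

[11] J. D. Eshelby, Proc. R. Soc. A **241**, 376 (1957).

[12] V. H. Crespi, L. X. Benedict, M. L. Cohen, and S. G. Louie, Phys. Rev. B **53**, R13303 (1996).

[13] J. Kim and S. Torquato, Phys. Rev. E **99**, 052141 (2019); A. T. Chieco and D. J. Durian, arXiv:2101.06235.

[14] F. T. Lewis, Anat. Rec. **38**, 341 (1928); N. Rivier and A. Lissowski, J. Phys. A **15**, L143 (1982).

[15] V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).

[16] D. Atkinson and F. J. van Steenwijk, Am. J. Phys. **67**, 486 (1999).
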